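\documentclass[letterpaper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{thmtools}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{geometry}

\newcommand\set[1]{\{#1\}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\declaretheorem[style=definition,sibling=theorem,qed=$\blacksquare$]{definition}
\declaretheorem[style=definition,sibling=theorem,qed=$\blacksquare$,name=Example]{example}

\title{Proportionality and monotonicity with two seats or two losers}
\author{Claude}
\date{Autonomous unpublished manuscript}

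\begin{document}

\maketitle

\begin{abstract}
A committee elected from ranked ballots should be proportional (a group that ranks the same candidates at the top wins its share of the seats) and monotonic (moving a winner up a ballot does not unseat it). Whether a deterministic rule can be both is an open problem. To our knowledge, such rules have been available only when there is a single seat or a single loser. We show that they also exist with two seats and with two losers, for any number of candidates and voters. Both of our rules are anonymous, run in polynomial time, and meet the Droop quota. The rule for two losers combines the proportional veto core with veto by consumption, and its mirror image is a monotonic rule for selecting two winners from the multiwinner veto core. For the Hare quota we also obtain a rule for three seats. We do not settle the general case, but we rule out one approach to it: with 22 or more seats, no Droop-proportional rule that looks only at how many seats each set of candidates is owed is monotonic.
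\end{abstract}

\section{Introduction}

A club of 21 members has two seats to fill, and receives these ballots:
\begin{itemize}
    \item 5 members rank $a\succ b\succ c\succ d$.
    \item 3 members rank $b\succ a\succ c\succ d$.
    \item 8 members rank $c\succ d\succ a\succ b$.
    \item 5 members rank $d\succ c\succ a\succ b$.
\end{itemize}
Anyone with more than seven votes is sure of a seat, so $c$ is elected with one vote to spare. If that vote passes to $d$, then $d$ leads $a$ by six to five and takes the second seat. But now eight members, more than a third of the club, are represented by the two candidates they like least, merely because they split their support between $a$ and $b$. The usual remedy is to eliminate $b$ and transfer its votes. This is fair to the eight, but it makes the result depend on the order of eliminations. That order can be upset by extra support for a winner, and under the single transferable vote (STV) the extra support can cost the winner its seat \citep{DoronKronick77}.

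\citet{Dummett84} formalised the claim of the eight members as \emph{proportionality for solid coalitions} (PSC). \citet{Woodall94} studied it under the name of the Droop proportionality criterion, alongside \emph{monotonicity}, the requirement that extra support does not harm a winner. Each property is easy to have without the other. Phragm\'en's ordered method is monotonic but satisfies only a weak form of PSC \citep{Janson16}. The expanding approvals rule of \citet{AzizLee20} satisfies PSC but only weak forms of monotonicity. \citet{Aziz25} reconcile PSC with monotonicity in the size of the committee, and record its compatibility with monotonicity in the ballots as open.

\citet{Peters24} has come closest to an answer. He shows that the set of all PSC committees is monotonic as an irresolute rule, and he turns Phragm\'en's ordered method into a monotonic lottery over PSC committees. For rules that must name one committee, we know of positive answers in only two cases. With one seat PSC is the mutual majority criterion, which many monotonic rules satisfy. With one loser PSC is a statement about vetoes, as \citet{Peters23} observed: it is enough to pick the loser from the proportional veto core \citep{Moulin81} of the reversed profile.

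\citet{IanovskiKondratev21} compute that core by maximum flow, and select from it by \emph{veto by consumption}, in which the voters simultaneously eat away at the candidates. They prove this rule monotonic by showing that when a surviving candidate is spared, the consumption it escapes falls on the others. We build on that argument. \citet{AzizGuoLederer26} and \citet{MichaKizilkaya26} have recently extended the veto core to several winners, and satisfy their extensions by applying a single-winner veto rule repeatedly. Repeating veto by consumption in this way does not preserve its monotonicity \citep[proposition~B.1]{Aziz25}, so we choose both losers at once.

\subsection{Our contribution}

We give a monotonic, Droop-proportional rule for elections with two losers (Theorem~\ref{thm:losers}). It satisfies a stronger axiom than PSC, and so yields a monotonic rule for two seats in the multiwinner veto core (Corollary~\ref{cor:pmvc}). We give a second monotonic, Droop-proportional rule for elections with two seats (Theorem~\ref{thm:seats}), and extend it to three seats for the Hare quota (Proposition~\ref{prop:hare}). In particular, monotonicity is compatible with Droop proportionality whenever there are at most five candidates, and with Hare proportionality whenever there are at most six (Corollary~\ref{cor:summary}). This falls short of a full solution, as the remaining committee sizes stay open. Finally, we show that the information used by our two-seat rule, the number of seats owed to each set of candidates, does not suffice for large committees (Theorem~\ref{thm:barrier}).

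\section{Preliminaries}

There are $n$ voters, a set $\CC$ of $m$ candidates, and $k$ seats, $1\le k<m$. A \emph{profile} $P$ gives each voter a linear order over $\CC$; we write $abc$ for $a\succ b\succ c$. A \emph{rule} $\varphi$ maps each profile to a single committee $\varphi(P)\subseteq\CC$ of size $k$. Its members are the \emph{winners}, and the other candidates are the \emph{losers}. A rule is \emph{anonymous} if it ignores the names of the voters. Our rules break ties by a fixed order on candidates, or on pairs of candidates. We abbreviate $X\setminus\set{y}$ to $X-y$.

A non-empty set $S$ is a \emph{prefix} of a ballot if all its members are ranked above all other candidates. Let $n_P(S)$ be the number of voters who have $S$ as a prefix. Two prefixes of the same ballot are always nested. Throughout, $q=n/(k+1)$ is the \emph{Droop quota}.

\begin{definition}[\citealp{Dummett84,Woodall94}]
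A committee $W$ is \emph{Droop-proportional} if for every set $S$ and integer $\ell\ge1$,
$$n_P(S)>\ell q\quad\text{implies}\quad|W\cap S|\ge\min(\ell,|S|).$$
It is \emph{Hare-proportional} if the same conclusion follows from $n_P(S)\ge\ell n/k$, which is a weaker requirement. A rule has either property if all its committees do.

A rule is \emph{monotonic} if a winner remains a winner when one voter raises it by one position. Equivalently, a loser remains a loser when one voter lowers it by one position.
\end{definition}

The next axiom also protects groups whose agreement is disturbed by a few other candidates. \citet{MichaKizilkaya26} study it under the name of robust PSC.

\begin{definition}[\citealp{AzizGuoLederer26}]\label{def:strong}
A committee $W$ satisfies \emph{Strong-PSC} if the following holds for every partition of $\CC$ into possibly empty sets $X,Y,Z$ and every integer $\ell\ge1$: if more than $(\ell+|Z|)q$ voters rank all of $X$ above all of $Y$, then $|W\cap X|\ge\min(\ell,|X|)$. Taking $Z=\emptyset$ gives Droop proportionality.

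A committee $W$ is in the \emph{proportional multiwinner veto core} if $\CC\setminus W$ satisfies Strong-PSC for the reversed profile and $m-k$ seats.
\end{definition}

We need Moulin's notion of blocking in mirror image.

\begin{definition}
Let $y\in X\subseteq\CC$. Candidate $y$ is \emph{protected in $X$} if there is a set $S$ with $y\in S\subseteq X$ such that more than $|S|q$ voters rank $y$ above every member of $X\setminus S$.
\end{definition}

When $|X|=k+1$, the unprotected candidates form precisely the proportional veto core of the profile obtained by restricting $P$ to $X$ and reversing every ballot; the blocking set is $X\setminus S$. They can therefore be found by the following result.

\begin{theorem}[\citealp{IanovskiKondratev21}]\label{thm:ik}
There is a polynomial-time algorithm that, given a profile, returns its proportional veto core.
\end{theorem}

Protection in $X$ depends only on which members of $X$ each voter ranks below $y$. Hence lowering $y$ cannot make it protected, and lowering another candidate cannot make it unprotected.

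\section{Consuming from the top}

The process below is the eating procedure of \citet{BogomolnaiaMoulin01}. It is Phragm\'en's ordered method stopped at a fixed time, as in \citet{Peters24}, and it is veto by consumption run on reversed ballots. Proofs not given in the text are in Appendix~\ref{app:proofs}.

\begin{definition}
In \emph{consumption}, every candidate has size $q$. During the time interval $[0,1)$ each voter eats, at unit speed, her highest-ranked candidate that is not yet finished. Since $mq\ge n$, she always has something to eat.

Let $e_t(y)$ be the amount of $y$ eaten by time $t$. Candidate $y$ is a \emph{survivor} if $e_t(y)<q$ for all $t<1$. Its \emph{remainder} is $r(y)=q-e_1(y)$.
\end{definition}

The remainders sum to $(m-k-1)q$, and only survivors can have a positive remainder. The first lemma is the reason why consumption selects from the veto core.

\begin{lemma}\label{lem:survivor}
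No survivor is protected in $\CC$.
\end{lemma}
\begin{proof}
Let $y$ be a survivor and $y\in S$. A voter who ranks $y$ above all of $\CC\setminus S$ never eats outside $S$. She eats one unit in total, so there are at most $|S|q$ such voters.
\end{proof}

The second lemma is a continuous form of the monotonicity argument of \citet{IanovskiKondratev21}. We prove it in full because we need to compare the two runs voter by voter. Primes refer to the profile $P'$.

\begin{lemma}\label{lem:coupling}
Let $c$ be a survivor in $P$, and let $P'$ be obtained by lowering $c$ in any number of ballots, by any distance. Then:
\begin{enumerate}
    \item Every survivor in $P'$ is a survivor in $P$.
    \item If $y\ne c$ is a survivor in $P'$, then a voter who eats $y$ at time $t$ in $P$ also eats $y$ at time $t$ in $P'$.
    \item $r'(y)\le r(y)$ for all $y\neq c$.
    \item $c$ is a survivor in $P'$.
\end{enumerate}
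\end{lemma}
\begin{proof}
Let $\tau(y)$ be the time at which $y$ is finished, with $\tau(y)=1$ for survivors. A voter eats $y$ at time $t$ exactly when $t<\tau(y)$ and $\tau(z)\le t$ for every $z$ she ranks above $y$. For $y\ne c$, anything she ranks above $y$ in $P'$ she also ranks above $y$ in $P$. This gives:
\begin{quote}
$(*)$ Suppose $y\ne c$, $t<\tau'(y)$, and $\tau'(z)\le\tau(z)$ for every $z$ with $\tau(z)\le t$. Then whoever eats $y$ at time $t$ in $P$ does so in $P'$.
\end{quote}

We claim that $\tau'(y)\le\tau(y)$ for all $y$. If not, take a counterexample $y$ with $\tau(y)$ as small as possible. Then $\tau(y)<1$, so $y\ne c$, and $(*)$ applies at every $t<\tau(y)$. Thus $y$ is finished in $P'$ by time $\tau(y)$, a contradiction. The claim proves 1, and together with $(*)$ it proves 2.

Now fix $t\le1$ and $y\ne c$. If $\tau'(y)<t$ then $e'_t(y)=q$. Otherwise $(*)$ applies at all times before $t$. In both cases $e'_t(y)\ge e_t(y)$, and $t=1$ gives 3. The total eaten by time $t$ is $nt$ in both runs, so $e'_t(c)\le e_t(c)$. This gives 4.
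\end{proof}

\section{Selecting two losers}

In this section $m=k+2$, so the remainders sum to $q$.

\subsection{The rule}

The obvious choice of losers is the two candidates with the largest remainders, but in the opening example this leaves eight voters unrepresented. We keep the objective and restrict the pairs over which it is maximised.

\begin{definition}
A pair $\set{u,v}$ is \emph{admissible} if both candidates are survivors, and either $v$ is unprotected in $\CC-u$ or $u$ is unprotected in $\CC-v$. Its \emph{weight} is $r(u)+r(v)$.

The \emph{heaviest pair rule} rejects an admissible pair of greatest weight, breaking ties by a fixed order on pairs, and elects everyone else.
\end{definition}

\begin{example}
In the opening example $q=7$. Candidate $c$ is finished at time $7/8$, after which its eight voters eat $d$. The survivors are $a,b,d$, with remainders $2,4,1$.

The pair $\set{a,b}$ has weight 6. It is not admissible, since either candidate is ranked first by eight voters once the other is removed. The next heaviest pair is $\set{b,d}$. In $\set{a,c,d}$, five voters rank $d$ first, five rank it above $c$, and thirteen rank it above $a$. These numbers do not exceed $7$, $14$ and $14$, so $d$ is unprotected. The rule elects $\set{a,c}$.
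\end{example}

Every survivor belongs to an admissible pair. For the sake of ties we need slightly more.

\begin{lemma}\label{lem:partner}
For every survivor $u$ there is an admissible pair $\set{u,v}$ such that $r(v)>0$ or $r(u)=q$.
\end{lemma}
\begin{proof}
Obtain $P'$ by moving $u$ to the bottom of every ballot. The other candidates have total size $(k+1)q=n$, so nobody eats $u$ in $P'$.

If $r(u)<q$, let $i$ be a voter who eats $u$ in $P$. As $u$ is a survivor, she does so throughout some interval ending at time 1. If $r(u)=q$, let $i$ be any voter. Let $v$ be the last candidate that $i$ eats in $P'$. Then $v\ne u$ is a survivor in $P'$, and by Lemma~\ref{lem:coupling} also in $P$.

By Lemma~\ref{lem:survivor}, $v$ is not protected in $\CC$ under $P'$. A voter who ranks $v$ above all of $(\CC-u)\setminus S$ in $P$ ranks it above all of $\CC\setminus S$ in $P'$. So $v$ is not protected in $\CC-u$ under $P$, and $\set{u,v}$ is admissible.

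Suppose $r(u)<q$. By Lemma~\ref{lem:coupling}, whoever eats $v$ at some time in $P$ also does so in $P'$. In addition, there is an interval of positive length during which $i$ eats $v$ in $P'$ but $u$ in $P$. Hence $e_1(v)<e'_1(v)\le q$.
\end{proof}

Since the remainders have a positive sum, a survivor exists and the rule is well defined.

\subsection{Proportionality and monotonicity}

\begin{proposition}\label{prop:strong}
If $\set{u,v}$ is admissible, then $W=\CC\setminus\set{u,v}$ satisfies Strong-PSC.
\end{proposition}
\begin{proof}
Name the pair so that $v$ is unprotected in $\CC-u$. Suppose more than $(\ell+|Z|)q$ voters rank $X$ above $Y$ as in Definition~\ref{def:strong}, and yet $|W\cap X|<\min(\ell,|X|)$. Then $X$ contains a loser.

If $v\in X$, let $S=(X\cup Z)-u$. Then $|S|\le|W\cap X|+1+|Z|\le\ell+|Z|$, and these voters rank $v$ above every member of $(\CC-u)\setminus S$. So $v$ is protected in $\CC-u$, a contradiction.

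Otherwise $u$ is the only loser in $X$. Let $S=X\cup Z$. Again $|S|\le\ell+|Z|$, and the same voters protect $u$ in $\CC$. This contradicts Lemma~\ref{lem:survivor}.
\end{proof}

The threat to monotonicity is that lowering one loser may make the other loser indispensable. The rule must then find a new pair. Consumption makes this harmless, because by that point the remainder of the second loser has passed entirely to the first.

\begin{theorem}\label{thm:losers}
For $m=k+2$, the heaviest pair rule is anonymous, monotonic, and satisfies Strong-PSC. In particular, it is Droop-proportional. It can be computed in polynomial time.
\end{theorem}
\begin{proof}
Anonymity is clear, Strong-PSC is Proposition~\ref{prop:strong}, and the running time is treated in Appendix~\ref{app:proofs}.

Let $\set{c,u}$ be rejected in $P$, with weight $w$, and obtain $P'$ by lowering $c$ in one ballot. We must show that $c$ is rejected in $P'$. Since $c$ is a survivor, Lemma~\ref{lem:coupling} applies. No remainder other than that of $c$ increases and the total is fixed, so
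\begin{equation}\label{eq:conserve}
r'(c)+r'(u)\ge r(c)+r(u)=w.
\end{equation}

Call a pair a \emph{rival} if it is admissible in $P'$ and does not contain $c$. Both members of a rival are survivors in $P$. Lowering $c$ cannot have made either of them unprotected, so a rival is admissible in $P$ as well. Its weight in $P'$ is at most its weight in $P$. Hence its weight in $P'$ is at most $w$, and if it equals $w$ then the rival comes after $\set{c,u}$ in the tie-breaking order. It remains to find an admissible pair in $P'$ that contains $c$ and beats every rival.

\medskip
\noindent\textbf{Case 1}: $u$ is a survivor in $P'$. So is $c$. If $c$ was unprotected in $\CC-u$, it remains so after being lowered. If $u$ was unprotected in $\CC-c$, it remains so because the ballots restricted to $\CC-c$ have not changed. Thus $\set{c,u}$ is still admissible, and by (\ref{eq:conserve}) it beats every rival.

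\medskip
\noindent\textbf{Case 2}: $u$ is not a survivor in $P'$. Then $r'(u)=0$, and (\ref{eq:conserve}) gives $r'(c)\ge w$. Apply Lemma~\ref{lem:partner} to $c$ in $P'$ to obtain an admissible pair $\set{c,v}$. If $r'(v)>0$, its weight exceeds $w$. If $r'(c)=q$, its weight is $q$ while every rival has weight zero. Either way it beats every rival.
\end{proof}

Reversing the ballots exchanges raising a winner with lowering a loser. This extends the monotonicity of veto by consumption to two seats.

\begin{corollary}\label{cor:pmvc}
For $k=2$ and any $m\ge3$, there is an anonymous, monotonic, polynomial-time rule that always selects from the proportional multiwinner veto core.
\end{corollary}
\begin{proof}
Run the heaviest pair rule on the reversed profile with $m-2$ seats, and elect the pair it rejects.
\end{proof}

\section{Selecting two winners}

Corollary~\ref{cor:pmvc} concerns vetoes, and does not give PSC for two seats. For that we use a different rule. Let $k=2$, so that $q=n/3$.

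\subsection{The Droop quota}

Call a set $S$ \emph{backed} if $n_P(S)>n/3$. A backed set is \emph{minimal} if no proper subset of it is backed. Let $D$ be a smallest set with $|D|\ge2$ and $n_P(D)>2n/3$. Such a set exists because $\CC$ qualifies.

\begin{lemma}\label{lem:structure}
The set $D$ is unique. There are at most two minimal backed sets, and each is contained in $D$. A two-member subset of $D$ that meets every minimal backed set is Droop-proportional.
\end{lemma}
\begin{proof}
Two sets that are each a prefix for more than $2n/3$ voters share a supporter, so they are nested. Hence $D$ is contained in every such set with at least two members. Of any three backed sets, two share a supporter, so at most two are minimal. Every backed set shares a supporter with $D$, which is itself backed, so a minimal one lies inside $D$.

Finally, Droop proportionality asks that $W$ meet every backed set, and lie inside every set $S$ with $|S|\ge2$ and $n_P(S)>2n/3$.
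\end{proof}

It is tempting to fix an order on the candidates, elect the first candidate of each minimal backed set, and fill a spare seat with the first remaining candidate of $D$. This fails.

\begin{example}\label{ex:split}
Fix the order $z,a,b,x$. Take one voter each of types $xabz$, $xbaz$, $xzab$, $zabx$, and two each of types $axzb$, $bxza$. The backed sets are $\set{x}$, $\set{x,a}$, $\set{x,b}$, $\set{x,a,z}$ and $\CC$, and $D=\CC$. So $x$ is elected and the spare seat goes to $z$.

Now change $xzab$ to $zxab$. The minimal backed sets become $\set{x,a}$ and $\set{x,b}$. The winners are $a$ and $b$, and $z$ has lost its seat by being raised.
\end{example}

The mistake was to spend two seats on sets that $x$ could serve alone. We avoid it by favouring candidates who lie in many backed sets, in the spirit of the descending coalitions methods of \citet{Woodall97}.

\begin{definition}
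The \emph{score} of a candidate is the number of backed sets containing it. Order the candidates by decreasing score, breaking ties by a fixed order. The \emph{nominee} of a minimal backed set is its first member in this order.

If there are two distinct nominees, the \emph{nominee rule} elects them. If there is only one, $x$, it elects $x$ and the first member of $D-x$.
\end{definition}

In Example~\ref{ex:split} this rule elects $\set{x,a}$ both before and after the change.

\begin{theorem}\label{thm:seats}
For $k=2$, the nominee rule is anonymous, Droop-proportional and monotonic. It can be computed in polynomial time.
\end{theorem}
\begin{proof}
Anonymity is clear, and proportionality follows from Lemma~\ref{lem:structure}. At most $nm$ sets are a prefix of some ballot, which gives the running time.

Let $P'$ be obtained from $P$ by raising a winner $c$. If $c\in S$ then $n_{P'}(S)\ge n_P(S)$, and if $c\notin S$ then $n_{P'}(S)\le n_P(S)$. So every newly backed set contains $c$, and no set that ceases to be backed does. It follows that no score increases relative to that of $c$. In particular, if $c$ precedes $y$ in the order for $P$, it does so in the order for $P'$.

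\medskip
\noindent\textbf{Case 1}: $c$ is the nominee of a minimal backed set $A$ in $P$. The set $A$ is still backed in $P'$, so it contains a minimal backed set $A'$ of $P'$. Either $A'=A$ or $A'$ is newly backed, and in both cases $c\in A'$. Since $c$ precedes the rest of $A$, it is the nominee of $A'$.

\medskip
\noindent\textbf{Case 2}: $P$ has a single nominee $x$, and $c$ is the first member of $D-x$. Then $x$ lies in every backed set of $P$, and in $P'$ no member of $D$ other than $x$ precedes $c$. Since $c\in D$, we have $n_{P'}(D)>2n/3$ and so $D'\subseteq D$. If $D'\ne D$ then $D'$ has gained support, so in any event $c\in D'$.

If $c$ is a nominee in $P'$ we are done, so suppose it is not. Let $A'$ be a minimal backed set of $P'$, and recall that $A'\subseteq D'\subseteq D$. If $c\notin A'$, then $A'$ was backed in $P$ and contains $x$. If $c\in A'$, then its nominee precedes $c$ and must be $x$. Thus $x$ lies in every backed set of $P'$.

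Let $x'$ be first in the order for $P'$. Its score is at least that of $x$, so it too lies in every backed set, and it is the only nominee. It belongs to $D$ and precedes $c$, so $x'=x$. The second seat goes to the first member of $D'-x$, which is $c$.
\end{proof}

\subsection{The Hare quota}

The Hare quota leaves room for one more seat, at the price of anonymity.

\begin{proposition}\label{prop:hare}
For $k=3$, there is a monotonic, Hare-proportional, polynomial-time rule.
\end{proposition}
\begin{proof}
Replacing each voter by three copies affects neither property, so assume $n\ge3$. Elect the top candidate $w$ of voter 1. Delete $w$ and voter 1, and elect two more candidates by the nominee rule, whose quota is now $q'=(n-1)/3$.

Raising $w$ does not unseat it. If voter 1 raises another winner, then that winner becomes her top candidate or the outcome is unchanged. If anyone else raises it, Theorem~\ref{thm:seats} applies. So the rule is monotonic.

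Let $n_P(S)\ge\ell n/3$, and assume $S\ne\set{w}$. If $S$ is not a prefix for voter 1, then more than $\ell q'$ remaining voters have $S-w$ as a prefix, so $\min(\ell,|S-w|)$ members of $S-w$ are elected. Together with $w$, if it lies in $S$, this is enough. If $S$ is a prefix for voter 1, then $w\in S$, which settles $\ell=1$. For $\ell\ge2$ the set $S-w$ is a prefix for at least $\ell n/3-1$ remaining voters. This exceeds $(\ell-1)q'$ because $n+\ell>4$, so $\min(\ell-1,|S|-1)$ further members of $S$ are elected.
\end{proof}

\begin{corollary}\label{cor:summary}
For any number of voters, monotonicity is compatible with Droop proportionality if $k\le2$ or $k\ge m-2$, and with Hare proportionality if $k\le3$ or $k\ge m-2$.
\end{corollary}
\begin{proof}
Only the known cases $k=1$ and $k=m-1$ remain, and we include rules for completeness. For $k=1$, elect the first candidate, in a fixed order, of the smallest set that is a prefix for a majority. This is proportional because such sets are nested, and monotonic by the argument of Case 1 in Theorem~\ref{thm:seats}.

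For $k=m-1$, reject the first survivor in a fixed order. A survivor exists because the voters eat until time 1. The rule is monotonic by parts 1 and 4 of Lemma~\ref{lem:coupling}. A violation of proportionality would give a set $S$ containing the loser with $n_P(S)>|S|q$, contrary to Lemma~\ref{lem:survivor}.
\end{proof}

\section{The limits of entitlements}

The heaviest pair rule is sensitive to exact vote totals. The nominee rule uses nothing but the constraints imposed by PSC. One might hope that a cleverer score would extend it to any number of seats. We show that it cannot.

\begin{definition}
The \emph{entitlement} of a non-empty set $S$ in $P$ is the largest integer $\ell\le|S|$ with $n_P(S)>\ell q$, or zero if $n_P(S)=0$. A rule is \emph{entitlement-based} if, for fixed $n$, $\CC$ and $k$, it selects the same committee in any two profiles in which every set has the same entitlement.
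\end{definition}

Besides the nominee rule, this class contains every rule that takes the first Droop-proportional committee in a fixed order.

\begin{theorem}\label{thm:barrier}
For every $k\ge22$ there are $m$ and $n$ for which no entitlement-based rule is both Droop-proportional and monotonic.
\end{theorem}

We first describe the candidates. Let $s=4k+3$. There are three disjoint \emph{regions}, each with eight \emph{parties}. Party $v$ has a set $S_v$ of $s+1$ candidates. Any two parties $v,w$ of one region share exactly one candidate $x_{vw}=x_{wv}$, who belongs to no third party. The other members of $S_v$ belong to $v$ alone, and one of them, $u_v$, is its \emph{leader}. There are also $k-22$ \emph{independents}, who belong to no party. This determines $m$, and we put $n=(2k+1)\,m!$.

A non-empty family $\CF$ of singletons and party sets is \emph{small} if it can be partitioned into at most $k$ chains under inclusion. A profile \emph{realises} $\CF$ if each member of $\CF$ has entitlement one, and every other proper subset of $\CC$ has entitlement zero.

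\begin{lemma}\label{lem:realise}
Let $\CF$ be small, $T\in\CF$, and $c\notin T$. There are profiles $P$ realising $\CF$ and $P'$ realising $\CF\setminus\set{T}$ such that $P'$ is obtained from $P$ by raising $c$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Suppose $\varphi$ is such a rule. By Lemma~\ref{lem:realise} it assigns a well-defined committee $\varphi(\CF)$ to every small family. This committee meets every member of $\CF$, and by monotonicity
\begin{equation}\label{eq:delete}
c\in\varphi(\CF),\quad T\in\CF,\quad c\notin T\quad\text{imply}\quad c\in\varphi(\CF\setminus\set{T}).
\end{equation}
Call $y$ \emph{forced} in $\CF$ if $\set{y}\in\CF$.

For an ordered pair $(v,w)$ of distinct parties in one region, let $\CR(v,w)$ consist of the chain $\set{x_{vw}}\subset S_v$, and the chains $\set{u_t}\subset S_t$ for the six parties $t\ne v,w$ of that region. A \emph{configuration} is a choice of one of the 56 ordered pairs in each region. Its family consists of the three corresponding families $\CR(v,w)$ and the singletons of the independents. This family has $k-1$ chains and $k-1$ forced candidates, so there is exactly one winner who is not forced. We call it the \emph{spare winner}.

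\medskip
\noindent\textbf{Claim}. Fix the choices in two regions. For at least 20 of the 56 choices in the third, the spare winner belongs to the third region.

\medskip
The claim proves the theorem. Each of the three regions would contain the spare winner in at least $20\cdot56^2$ configurations, but there are only $56^3<60\cdot56^2$ configurations.

To prove the claim, let $\CH$ consist of the sets contributed by the two fixed regions and the independents. It has $k-8$ chains and $k-8$ forced candidates. From now on all parties are in the third region. For each party $v$ define the small family
$$\CT_v=\CH\cup\set{S_t:t\text{ a party}}\cup\set{\set{u_t}:t\ne v}.$$
It has $k-1$ forced candidates, none of them in $S_v$. So the remaining winner, $p(v)$, lies in $S_v$. The region has 28 shared candidates, and at most eight of them are of the form $p(t)$. Hence for at least 20 unordered pairs $\set{v,w}$, the candidate $x=x_{vw}$ differs from both $p(v)$ and $p(w)$.

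Fix such a pair. As $S_v\cap S_w=\set{x}$, we have $p(v)\notin S_w$ and $p(w)\notin S_v$. Consider
$$\CQ=\CT_v\setminus\set{\set{u_w}}=\CT_w\setminus\set{\set{u_v}}.$$
By (\ref{eq:delete}), both $p(v)$ and $p(w)$ win in $\CQ$. Together with the $k-2$ forced candidates of $\CQ$, they make up the whole committee.

Now let $\CQ^+=\CQ\cup\set{\set{x}}$. This family is small, since $\set{x}$ can join the chain of $S_v$. It has $k-1$ forced candidates; let $z$ be the remaining winner. Since $z\ne x$, (\ref{eq:delete}) shows that $z$ wins in $\CQ$, and so $z$ is $p(v)$ or $p(w)$.

If $z=p(v)$, then $z\notin S_w$, so by (\ref{eq:delete}) $z$ wins in $\CQ^+\setminus\set{S_w}=\CH\cup\CR(v,w)$. It is not forced there, so it is the spare winner for the choice $(v,w)$. Symmetrically, if $z=p(w)$ then it is the spare winner for $(w,v)$. Each of the 20 pairs thus yields a different choice with the spare winner in the third region.
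\end{proof}

The proof does not apply to rules that see more than entitlements. It relies on $p(v)$ being the same no matter which shared candidate is close to being forced, and a rule that counts votes can tell these cases apart. The heaviest pair rule does so through the remainders. We do not know how to do the same with more losers.

\begin{problem}
Is there a monotonic, Droop-proportional rule for every $m$ and $k$? The smallest case not covered here is $m=6$, $k=3$.
\end{problem}

\appendix

\section{Omitted proofs}\label{app:proofs}

\begin{proof}[Running time in Theorem~\ref{thm:losers}]
Consumption consists of at most $m+1$ phases, separated by the times at which candidates are finished. Suppose $y$ is finished at time $\tau<1$, when $a$ voters are eating it. Each of them started at time zero or at an earlier finishing time, and $a\tau$ equals $q$ plus the sum of these starting times. By induction, all finishing times and remainders have a common denominator of the form $(k+1)a_1\cdots a_j$, with $j\le m$ and every $a_i\le n$. So all numbers involved have polynomial length. The admissible pairs are then found by applying Theorem~\ref{thm:ik} to the reversal of $P$ restricted to $\CC-u$, for each survivor $u$.
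\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realise}]
For a possibly empty chain $\CK$ of non-empty proper subsets of $\CC$, a \emph{block of type $\CK$} consists of $m!$ voters, divided evenly among all rankings that have every member of $\CK$ as a prefix. This is possible because the number of such rankings divides $m!$.

Partition $\CF$ into exactly $k$ chains, some possibly empty, and let $\CK$ be the chain containing $T$. The profile $P$ has two blocks for each of the other $k-1$ chains, and one block of each of the types
$$\CK,\qquad\CK\setminus\set{T},\qquad\set{T,\,T\cup\set{c}}.$$
That makes $2k+1$ blocks, or $n$ voters. Obtain $P'$ by moving $c$ to the top of every ballot in the last block. This turns it into a block of type $\set{\set{c},\,T\cup\set{c}}$.

Add $\emptyset$ and $\CC$ to any of these types. Consecutive sets in the resulting chain differ in size either by one or by at least $s$, since $m\ge2s+2$. Let $S$ be a non-empty proper subset of $\CC$ that is not in the type of a given block. If $S$ is a prefix of some ballot in the block, then it lies strictly between two consecutive sets whose sizes differ by some $g\ge s$. It is then a prefix for a fraction $1/\binom{g}{j}\le1/s$ of the block, where $0<j<g$. So in either profile, the blocks whose type does not contain $S$ give it at most $n/s<m!/2$ supporters in total.

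The quota is $q=\frac{2k+1}{k+1}\,m!$, so $\frac74\,m!\le q<2\,m!$. A set in the types of at most one block has fewer than $\frac32\,m!$ supporters, and so has entitlement zero. A set in the types of two or three blocks has at least $2\,m!$ and fewer than $\frac72\,m!$ supporters, and so has entitlement one.

In $P$, each member of $\CF$ is in the types of two blocks, and every other set is in at most one. In $P'$, each member of $\CF\setminus\set{T}$ is in the types of two or three blocks, and every other set, including $T$, is in at most one. Hence $P$ realises $\CF$ and $P'$ realises $\CF\setminus\set{T}$.
\end{proof}

\end{document}
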